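# A short proof of the coarse Smith theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hambleton and Savin proved that the bounded fixed set of a tame action of a finite $p$-group on a mod $p$ coarse homology sphere is again such a sphere, provided the space is proper, geodesic and of finite asymptotic dimension. We give a short proof using chains of nested finite subsets of a net. Its geometric part consists of one prism homotopy, applied twice. The space need not be geodesic, and the homological conclusion holds without tameness.

## 1. Introduction

Throughout, $p$ is a prime and all chains have coefficients in $\mathbb F_p$.

The *coarse homology* of a proper metric space $X$ is
$$HC_*(X)=\varinjlim_i H^{lf}_*(K(\mathcal U_i)).$$
Here $H^{lf}_*$ is locally finite homology, $K$ denotes the nerve, and $(\mathcal U_i)$ is a *coarsening system*. This is a sequence of covers such that a bounded set meets only finitely many members of each cover and, for some $R_i\uparrow\infty$, the members of $\mathcal U_i$ have diameter at most $R_i$ while $\mathcal U_{i+1}$ has Lebesgue number at least $R_i$. We call $X$ a *mod $p$ coarse homology $m$-sphere* if $HC_*(X)$ is $\mathbb F_p$ in degree $m$ and zero otherwise.

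We have $\operatorname{asdim}X\le l$ if, for every $r$, the space $X$ is covered by $l+1$ families of uniformly bounded sets, with distinct sets in the same family at least $r$ apart.

If a finite group $G$ acts on $X$ by isometries, put
$$X^G_k=\{x\in X: d(x,gx)\le k\ \text{ for all } g\in G\}.$$
These sets are closed and $G$-invariant. The *bounded fixed set exists* if, for some $k_0$, all the inclusions $X^G_{k_0}\subseteq X^G_k$ with $k\ge k_0$ are coarse equivalences. In that case $X^G_{bd}$ denotes $X^G_{k_0}$, up to coarse equivalence. The action is *tame* if $X^H_{bd}$ exists for every subgroup $H\le G$.

**Theorem A** (Hambleton–Savin [HS]). *Let $X$ be a proper geodesic metric space of finite asymptotic dimension which is a mod $p$ coarse homology $m$-sphere. Let a finite $p$-group $G$ act tamely on $X$ by isometries. Then $X^G_{bd}$ is a mod $p$ coarse homology $r$-sphere for some $0\le r\le m$. If $p$ is odd, then $m-r$ is even.*

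We prove a more general statement. For any isometric action, set
$$\Phi_*=\varinjlim_k HC_*(X^G_k).$$
If the bounded fixed set exists, this system is eventually constant and $\Phi_*=HC_*(X^G_{bd})$, as in [HS, §9].

**Theorem 1.** *Let a finite $p$-group $G$ act by isometries on a proper metric space $X$ of finite asymptotic dimension. Suppose that $HC_*(X)$ has finite total dimension. Then*
$$\sum_{i\ge n}\dim\Phi_i\le\sum_{i\ge n}\dim HC_i(X)\qquad\text{for all } n\ge0,$$
*and the Euler characteristics satisfy $\chi(\Phi_*)\equiv\chi(HC_*(X)) \pmod p$.*

*Theorem 1 implies Theorem A.* The inequalities show that $\Phi_*=HC_*(X^G_{bd})$ has total dimension at most $1$ and vanishes above degree $m$. It is nonzero because $\chi(\Phi_*)\equiv(-1)^m\not\equiv0\pmod p$. So it is $\mathbb F_p$ in a single degree $r\le m$, and $(-1)^r\equiv(-1)^m\pmod p$. For odd $p$ this forces $m-r$ to be even. ∎

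### The previous proof, and what is new

The only earlier proof of Theorem A that I know is the original one. It also gives the inequality and congruence of Theorem 1 for tame actions of $\mathbb Z/p$ on geodesic spaces [HS, §11]. Besides classical Smith theory, it has three main stages.

1. It constructs coarsening systems whose nerves are regular $G$-complexes of bounded dimension. This uses Lipschitz maps to polyhedra, equivariant partitions of unity, and pullbacks of stars from second barycentric subdivisions [HS, §8]. The geodesic hypothesis enters here.
2. It compares the fixed subcomplexes of these nerves with the bounded fixed set, through an auxiliary doubly indexed system of complexes [HS, §9].
3. It inducts on $|G|$. A quotient of $G$ only quasi-acts on an approximate fixed set. So each step re-establishes the hypotheses and uses a theorem of Kleiner and Leeb to return to an isometric action [HS, §12].

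We work instead with the poset $P$ of finite subsets of a net. Stage 1 is replaced by the map sending a set to its star in a cover (Lemma 4). Stage 2 is replaced by the map $A\mapsto GA$ (Lemma 3). The difficulty in stage 3 disappears: for $H\triangleleft K\le G$, the group $K/H$ acts on the poset $P^H$, with fixed poset exactly $P^K$. This argument, and the removal of the geodesic and tameness hypotheses, are the contributions of this note.

Several ingredients are borrowed. Lemma 2 is a locally finite form of the order homotopy for posets [Q, §1.3]. Fixed sets in subdivided Rips complexes were used by Meintrup and Schick [MS] for hyperbolic groups. Taking all translates of a cover, with the resulting bound $|G|(l+1)$, is as in [HS, §8]. Lemma 5 is the classical argument of Smith and Floyd [S, F]; see also [Bre, Ch. III]. All four lemmas are proved below.

Apart from elementary homological algebra, the proof of Theorem 1 uses two foundational facts, neither involving a group action.

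* **(F1)** Coarse homology does not depend on the coarsening system. It is functorial for coarse maps, and maps at bounded distance from each other induce the same homomorphism [HR, §2].
* **(F2)** Barycentric subdivision preserves the locally finite homology of a locally finite simplicial complex, naturally with respect to inclusions of subcomplexes.

## 2. Chains of finite sets

Let $X$ and $G$ be as in Theorem 1. Choose a maximal $1$-separated subset of $X$, and let $Z$ be the union of its $G$-translates. Every point of $X$ lies within distance $1$ of $Z$. Since $X$ is proper and $G$ is finite, bounded subsets of $Z$ are finite.

For $W\subseteq Z$, let $P(W)$ be the set of nonempty finite subsets of $W$, ordered by inclusion. Write $P=P(Z)$. For $H\le G$, let $P^H\subseteq P$ consist of the $H$-invariant sets.

An *$n$-flag* in a subposet $Q\subseteq P$ is a sequence $(A_0,\dots,A_n)$ in $Q$ with $A_0\subsetneq\dots\subsetneq A_n$. Its *diameter* is $\operatorname{diam}A_n$. Let $C_n(Q)$ be the space of possibly infinite linear combinations of $n$-flags in $Q$ whose diameters are bounded, the bound depending on the chain. Put
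$$\partial(A_0,\dots,A_n)=\sum_i(-1)^i(A_0,\dots,\widehat{A_i},\dots,A_n).$$
This is defined on infinite chains because each member of $P$ lies in only finitely many members of diameter at most $R$. We obtain a chain complex $C(Q)$.

For every $W\subseteq Z$ there is an isomorphism, natural under inclusions,
$$H_*(C(P(W)))\cong HC_*(W).\tag{1}$$
To see this, let $\operatorname{Rips}_R(W)$ be the simplicial complex whose simplices are the members of $P(W)$ of diameter at most $R$. The flags of diameter at most $R$ are the simplices of its barycentric subdivision. By (F2), the left side of (1) is $\varinjlim_R H^{lf}_*(\operatorname{Rips}_R(W))$. Now the covers of $W$ by closed $R$-balls, indexed by their centres, form a coarsening system as $R$ runs through $3,9,27,\dots$. Their nerves $K_R$ satisfy
$$\operatorname{Rips}_R(W)\subseteq K_R\subseteq\operatorname{Rips}_{2R}(W).$$
So the two direct limits agree, which proves (1).

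Call an order-preserving map $f:P(W)\to P(W)$ an *enlargement* if there is a constant $t$ such that
$$A\subseteq fA\quad\text{and}\quad\operatorname{diam}fA\le\operatorname{diam}A+t\qquad\text{for all }A.$$

**Lemma 2.** *For an enlargement $f$, the formulas*
$$f_\#(A_0,\dots,A_n)=(fA_0,\dots,fA_n),$$
$$D(A_0,\dots,A_n)=\sum_{i=0}^n(-1)^i(A_0,\dots,A_i,fA_i,\dots,fA_n)$$
*define operators on $C(P(W))$ with $\partial D+D\partial=f_\#-\mathrm{id}$. Here a sequence with a repeated entry is read as $0$.*

*Proof.* Both operators increase diameters by at most $t$. Every flag on the right has last entry $fA_n$, a finite set containing all the $A_i$. A given flag therefore arises from only finitely many flags, so both operators are defined on infinite chains.

It remains to check the identity on a single flag. This is the usual prism computation: all terms of $\partial D+D\partial$ cancel in pairs except $(fA_0,\dots,fA_n)-(A_0,\dots,A_n)$. The weakly increasing sequences with a repeated entry span a subcomplex, so setting them to zero preserves the identity. ∎

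## 3. Two enlargements

**Lemma 3.** $H_*(C(P^G))\cong\Phi_*$.

*Proof.* Put $Z_k=Z\cap X^G_k$. A map $X\to Z$ that moves points by at most $1$ sends $X^G_k$ into $Z_{k+2}$. By (F1), it induces an inverse to the natural map $\varinjlim_k HC_*(Z_k)\to\Phi_*$. Hence, by (1), $\Phi_*$ is the homology of
$$B=\bigcup_k C(P(Z_k)).$$

A $G$-invariant subset of $Z$ of diameter at most $k$ lies in $Z_k$, so $C(P^G)\subseteq B$. The map $fA=GA$ is an enlargement of each $P(Z_k)$, with $t=k$. The operators $f_\#$ and $D$ do not depend on $k$, so they are defined on $B$. Now $f_\#$ maps $B$ into $C(P^G)$, is the identity on $C(P^G)$, and is chain homotopic to the identity of $B$. So $C(P^G)\subseteq B$ is a chain homotopy equivalence. ∎

The group $G$ acts on $C(P)$ by permuting flags. Suppose that $\operatorname{asdim}X\le l$, and put $N=|G|(l+1)$.

**Lemma 4.** *For every $H\le G$ and $\rho\in\mathbb F_p[G]$, the subcomplex $\rho\,C(P^H)$ of $C(P)$ has no homology in degrees $n\ge N$.*

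*Proof.* Let $z=\rho c$ be a cycle, where $c\in C_n(P^H)$ involves only flags of diameter at most $R$. By the definition of asymptotic dimension, with $r>R$, there is a cover $\mathcal U$ of $Z$ by uniformly bounded subsets of $Z$ such that any set of diameter at most $R$ meets at most $l+1$ of them. Such a set meets at most $N$ members of the $G$-invariant cover $\mathcal V=\{gU:g\in G,\ U\in\mathcal U\}$.

For $A\in P$, let $\mathcal V(A)$ be the collection of members of $\mathcal V$ that meet $A$, and let $fA$ be their union. Then $f$ is a $G$-equivariant enlargement of $P$. Consequently $f_\#$ and $D$ commute with $\rho$ and preserve $C(P^H)$.

For a flag occurring in $c$, the $n+1$ collections
$$\mathcal V(A_0)\subseteq\dots\subseteq\mathcal V(A_n)$$
each have between $1$ and $N$ members. Since $n\ge N$, two of them coincide. Thus $f_\#c=0$, and so $f_\#z=0$. Lemma 2 now gives
$$z=-\partial Dz=-\partial(\rho\,Dc),$$
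which is a boundary in $\rho\,C(P^H)$. ∎

## 4. Smith's argument

For a chain complex $C$, write $b_n(C)=\dim H_n(C)$. When $\sum_n b_n(C)$ is finite, write $\chi(C)=\sum_n(-1)^nb_n(C)$.

**Lemma 5.** *Let $H\triangleleft K\le G$ with $[K:H]=p$. Put $C=C(P^H)$ and $F=C(P^K)$. If $\sum_i b_i(C)<\infty$, then*
$$\sum_{i\ge n}b_i(F)\le\sum_{i\ge n}b_i(C)\quad\text{for all }n\ge 0,\qquad\text{and}\qquad\chi(F)\equiv\chi(C)\pmod p.$$

*Proof.* Let $g$ generate $K/H$ and put $\tau=1-g$, so that
$$\Lambda=\mathbb F_p[K/H]=\mathbb F_p[\tau]/(\tau^p).$$
The group $K/H$ permutes the flags in $P^H$ and preserves their diameters. The fixed flags are exactly the flags in $P^K$, and the others lie in free orbits. Choose one flag from each free orbit, and let $E_n\subseteq C_n$ consist of the chains supported on the chosen flags. Then, as $\Lambda$-modules,
$$C_n=F_n\oplus(\Lambda\otimes_{\mathbb F_p}E_n),\qquad \tau F_n=0.$$
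On a free $\Lambda$-module, $\ker\tau^j=\operatorname{im}\tau^{p-j}$. So for $1\le j\le p-1$ we have exact sequences of complexes
$$0\to F\oplus\tau^{p-j}C\to C\xrightarrow{\ \tau^j\ }\tau^jC\to0,\tag{2}$$
$$0\to\tau^{p-1}C\to\tau^jC\xrightarrow{\ \tau\ }\tau^{j+1}C\to0.\tag{3}$$

Let $a_n=\max_{1\le j\le p-1}b_n(\tau^jC)$. Sequence (2) yields the exact sequence
$$H_{n+1}(\tau^jC)\to H_n(F)\oplus H_n(\tau^{p-j}C)\to H_n(C).$$
Taking dimensions and maximizing over $j$ gives
$$b_n(F)+a_n\le b_n(C)+a_{n+1}.\tag{4}$$
By Lemma 4, $a_n=0$ for $n\ge N$. Downward induction in (4) shows that every $a_n$ is finite. Summing (4) over all degrees $\ge n$ then gives the asserted inequality.

All the complexes in (2) and (3) are now known to have homology of finite total dimension, so $\chi$ is additive on these sequences. Put $e=\chi(\tau^{p-1}C)$. Since $\tau^pC=0$, the sequences (3) give $\chi(\tau C)=(p-1)e$. Then (2) with $j=1$ gives
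$$\chi(C)=\chi(F)+e+(p-1)e=\chi(F)+pe.\qquad∎$$

**Proof of Theorem 1.** Since $G$ is a $p$-group, there is a series
$$1=G_0\triangleleft G_1\triangleleft\dots\triangleleft G_s=G$$
with every index equal to $p$. Apply Lemma 5 successively along
$$C(P)=C(P^{G_0})\supseteq C(P^{G_1})\supseteq\dots\supseteq C(P^{G_s})=C(P^G).$$
The first complex has homology $HC_*(Z)\cong HC_*(X)$, by (1) and (F1). The last has homology $\Phi_*$, by Lemma 3. ∎

This completes the proof of Theorem A.

## 5. Two complements

Nothing in this section is needed above. It shows that the method also gives two further theorems of [HS].

### Quasi-actions

In [HS, §12], Theorem A is also stated for tame quasi-actions on proper spaces that admit a regular $G$-coarsening system of bounded dimension. Such spaces have finite asymptotic dimension [R, Theorem 9.9]. To recover this version, it therefore suffices to extend Theorem 1 to quasi-actions.

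Suppose each map $x\mapsto gx$ is an $(L,c)$-quasi-isometry of $X$, with $1x=x$ and $d(g(hx),(gh)x)\le c$. Let $T\subseteq X$ be a maximal $1$-separated set. On $X'=G\times T$, define the distance between distinct points by
$$d'\big((g,x),(h,y)\big)=1+\max_{u\in G}d\big((ug)x,(uh)y\big).$$
Bounded subsets of $X'$ are finite, and $G$ acts isometrically by left multiplication on the first factor. The map $\pi(g,x)=gx$ has $1$-dense image and satisfies
$$d(\pi a,\pi b)\le d'(a,b)\le L\,d(\pi a,\pi b)+3c+1,\qquad d(\pi(ga),g\pi(a))\le c.$$
So $\pi$ is a quasi-isometry that is equivariant up to bounded error. Both $\pi$ and a quasi-inverse therefore carry each approximate fixed set into an approximate fixed set. By (F1), $X'$ and $X$ have the same $HC_*$ and the same $\Phi_*$. They also have the same asymptotic dimension. Now apply Theorem 1 to $X'$.

### Rank two groups

The following is Theorem B of [HS], without the geodesic hypothesis.

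**Theorem 6.** *Let $G=\mathbb Z/p\times\mathbb Z/p$ act tamely by isometries on a proper mod $p$ coarse homology $m$-sphere $X$ of finite asymptotic dimension. Suppose that $X^G_{bd}$ is a mod $p$ coarse homology $r$-sphere with $r<m$. Then the action is not semifree at the large scale. That is, the subspace $X^G_{bd}$ is not a bounded fixed set for all nontrivial subgroups simultaneously.*

*Proof.* Suppose that it is. Put $C=C(P)$, $F=C(P^G)$ and $S=\sum_{|H|=p}C(P^H)$. The isomorphism of Lemma 3 is induced by inclusions, so each inclusion $F\subseteq C(P^H)$ with $|H|=p$ is a homology isomorphism. Any two such subgroups generate $G$, so $S/F=\bigoplus_{|H|=p}C(P^H)/F$, and this complex is acyclic.

Thus $M=C/S$ has the homology of $C/F$. As a $G$-module, $H_*(M)$ therefore has two composition factors, both trivial, in degrees $r+1$ and $m$.

The flags outside $S$ lie in free orbits, so $M$ is a complex of free $\mathbb F_p[G]$-modules. The element $\sigma=\sum_{g\in G}g$ kills $S$ and identifies the coinvariants $M_G$ with $\sigma C$. By Lemma 4, the standard spectral sequence [Bro, VII.5]
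$$H_s(G;H_t(M))\Longrightarrow H_{s+t}(M_G)$$
converges to zero in high degrees.

Hence $H_{s+m-r}(G;\mathbb F_p)\cong H_s(G;\mathbb F_p)$ for large $s$. If $r+1<m$, the isomorphism is the only possible differential. If $r+1=m$, it is the connecting map of $0\to\mathbb F_p\to H_m(M)\to\mathbb F_p\to0$. But $\dim H_s(G;\mathbb F_p)=s+1$ by the Künneth formula, a contradiction. ∎
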